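# A short proof of the Beanland–Causey factorization theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beanland and Causey proved quantitative factorization theorems for weakly compact, Rosenthal and $\xi$-Banach–Saks operators. We derive these theorems from two elementary estimates for the Davis–Figiel–Johnson–Pełczyński norm. The proof uses no Ramsey theorem, no interpolation theorem for operator ideals, and no previously constructed examples. It also extends the $\ell_1$-index estimate to all ordinals.

## 1. Introduction

### Definitions

A *tree* is a set of finite sequences closed under taking initial segments. Its derived trees $T^\alpha$ are obtained by repeatedly deleting maximal nodes and intersecting at limit stages. The *order* $o(T)$ is the least $\alpha$ for which $T^\alpha$ is empty. It is $\infty$ if $T$ has an infinite branch.

For a finite sequence $s=(x_i)$ of vectors, $\operatorname{co}(s)$ is its convex hull and $\operatorname{aco}(s)=\{\sum a_ix_i:\sum|a_i|=1\}$. For an operator $A:X\to Y$ between real or complex Banach spaces and $\theta>0$, define two trees of sequences in the unit ball $B_X$:

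- $s\in L(A,\theta)$ if $\|Aw\|\ge\theta$ for all $w\in\operatorname{aco}(s)$.
- $(x_i)_{i=1}^n\in J(A,\theta)$ if $\|Au-Av\|\ge\theta$ whenever $1\le m<n$, $u\in\operatorname{co}(x_i)_{i\le m}$ and $v\in\operatorname{co}(x_i)_{i>m}$.

The Bourgain and James indices are
$$\mathbf{NP}_1(A)=\sup_{\theta>0}o(L(A,\theta)),\qquad \mathcal J(A)=\sup_{\theta>0}o(J(A,\theta)).$$
A space written in place of an operator means its identity. James's theorem says that $A$ is weakly compact if and only if $\mathcal J(A)<\infty$ ([J]; see [C1, §3]).

The Schreier families consist of finite subsets of $\mathbb N$, and all contain the empty set. The family $\mathcal S_1$ consists of the sets with $|F|\le\min F$. The family $\mathcal S_{\xi+1}$ consists of the unions of sets $F_1<\dots<F_n$ in $\mathcal S_\xi$ with $n\le\min F_1$. For a countable limit $\xi$, fix $1\le\xi_n\uparrow\xi$, and let $F\in\mathcal S_\xi$ if $F\in\mathcal S_{\xi_n}$ for some $n\le\min F$.

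A bounded sequence $(x_i)$ is an *$\ell_1^\xi$ spreading model with constant $\theta>0$* if
$$\Big\|\sum_{i\in F}a_ix_i\Big\|\ge\theta\sum_{i\in F}|a_i|\qquad\text{for all }F\in\mathcal S_\xi\text{ and all scalars }a_i.$$

We consider the following classes of operators:

- $\mathfrak{NP}_1^\xi=\{A:\mathbf{NP}_1(A)\le\omega^\xi\}$ and $\mathscr J_\xi=\{A:\mathcal J(A)\le\xi\}$.
- $\mathfrak{SM}_1^\xi$, the operators that map no bounded sequence (equivalently, no $\ell_1^\xi$ spreading model) to an $\ell_1^\xi$ spreading model.
- $\mathfrak{WC}^\xi$, the weakly compact members of $\mathfrak{SM}_1^\xi$. These are the $\xi$-Banach–Saks operators of [BC].

A class $\mathscr I$ has the *$\mathscr M$ factorization property* if each of its members factors through a space whose identity is in $\mathscr M$. When $\mathscr M=\mathscr I$, this is called the *factorization property*.

### Known results

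The main theorems of Beanland and Causey [BC] are the following.

**Theorem A.** *For $0<\xi<\omega_1$, the classes $\mathfrak{SM}_1^\xi$ and $\mathfrak{WC}^\xi$ have the factorization property.*

**Theorem B.** *Let $\xi$ be any ordinal.*

*(i) $\mathfrak{NP}_1^{\omega^\xi}$ has the $\mathfrak{NP}_1^{\omega^\xi+1}$ factorization property. It has the factorization property if and only if $\xi$ has uncountable cofinality.*

*(ii) $\mathscr J_{\omega^{\omega^\xi}}$ has the $\mathscr J_{\omega^{\omega^{\xi+1}}}$ factorization property.*

These refine the theorem of Davis, Figiel, Johnson and Pełczyński [DFJP] and Beauzamy's factorization theorems for Banach–Saks and Rosenthal operators. The only proof I know of is that of [BC], from which the later papers [BC2, CN] quote the results. It relies on:

- a variant of Heinrich's theorem on $\Sigma_p$-pairs [H];
- the theorems that the classes are operator ideals [BCFW, C1];
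- a Ramsey theorem for pairs in trees of order $\omega^{\omega^\xi}$ [C1];
- for the negative part of B(i), constructions of spaces and operators with prescribed indices [BCFW], with separate arguments for zero, successor and limit $\xi$.

### What is new

We prove Theorems A and B in full without these four ingredients. The only Banach space theorem we quote for them is James's theorem above. All the positive assertions follow from one statement.

**Theorem 1.** *Every operator $A$ factors through a Banach space $Z$, separable if $A$ has separable range, such that:*

*(a) for every $0<\xi<\omega_1$, if $A\in\mathfrak{SM}_1^\xi$ then $Z$ contains no $\ell_1^\xi$ spreading model;*

*(b) $\mathcal J(Z)\le\mathcal J(A)^\omega$;*

*(c) $\mathbf{NP}_1(Z)\le\mathbf{NP}_1(A)\cdot\omega$.*

Products and powers are ordinal operations, and a bound involving $\infty$ is vacuous.

By (c), $\mathfrak{NP}_1^\zeta$ has the $\mathfrak{NP}_1^{\zeta+1}$ factorization property for **every** ordinal $\zeta$. In [BC] this is proved for $\zeta=\omega^\xi$. For general $\zeta$, the exponent $1+\zeta+1$ is obtained there when the target space has an unconditional basis.

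There are three simplifications.

1. We work directly in the space of [DFJP]. No operator is split into matrix entries, so the classes need not be closed under addition.
2. As in [BC], we lower norms by taking midpoints. But we only compare vectors with *one fixed earlier vector*, rather than making all pairs close. This removes the Ramsey theorem, and the same estimate proves both (a) and (b).
3. A short argument by contradiction (Lemma 5) supplies the spaces needed for the negative result, in all cases at once.

Section 6 deduces the universality corollary, Theorem C of [BC].

## 2. Blocking a tree

Write $t^\frown s$ for concatenation and $\varnothing$ for the empty sequence, and put $T(t)=\{s:t^\frown s\in T\}$. We identify vectors with one-term sequences. We have $o(T)>\alpha$ exactly when $\varnothing\in T^\alpha$, so $o(T)$ is never a limit ordinal. We use three standard facts.

- **(T1)** $t\in T^{\beta+\alpha}$ if and only if $o(T^\beta(t))>\alpha$.
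- **(T2)** If a map, applied entry by entry, sends the tree $S$ into $T$, then $o(S)\le o(T)$.
- **(T3)** If $o(T(x))\le\alpha$ for every one-term sequence $x\in T$, then $o(T)\le\alpha+1$.

The first two are immediate inductions. The third follows from (T1) with $\beta=0$.

Let $H$ be either $\operatorname{co}$ or $\operatorname{aco}$, with $H(\varnothing)$ empty. Call $T$ *$H$-closed* if $t^\frown s^\frown u\in T$ implies that $s\in T$ and that $t^\frown w^\frown u\in T$ for all $w\in H(s)$. The trees $J(A,\theta)$ are co-closed, and the trees $L(A,\theta)$ are aco-closed.

The next lemma is a form of the usual blocking argument; compare [JO, C2].

**Lemma 2.** *Let $T$ be $H$-closed and let $D$ be a set of vectors. Define the trees*
$$T_{\rm in}=\{s\in T:\text{all entries of }s\text{ lie in }D\},\qquad T_{\rm out}=\{s\in T:H(s)\text{ misses }D\}.$$
*Suppose that $o(T_{\rm out})\le\alpha$ for an ordinal $\alpha$.*

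*(a) If $t\in T^{\beta+\alpha}$, then $t^\frown w\in T^\beta$ for some $w\in D$.*

*(b) $o(T)\le\alpha\cdot o(T_{\rm in})$.*

*Proof.* (a) By (T1), $o(T^\beta(t))>\alpha$, so some $s\in T^\beta(t)$ is not in $T_{\rm out}$. Since $s\in T$, there is $w\in H(s)\cap D$. Now $T(t^\frown s)\subset T(t^\frown w)$, so $t^\frown w\in T^\beta$ by (T1).

(b) We show by induction on $\beta$ that $T^{\alpha\beta}\cap T_{\rm in}\subset (T_{\rm in})^\beta$. The zero and limit cases are clear. If $t\in T^{\alpha\beta+\alpha}\cap T_{\rm in}$, then (a) gives an extension $t^\frown w\in T^{\alpha\beta}\cap T_{\rm in}\subset(T_{\rm in})^\beta$. Hence $t\in(T_{\rm in})^{\beta+1}$. Taking $\beta=o(T_{\rm in})$ gives $\varnothing\notin T^{\alpha\beta}$. ∎

## 3. The factorization space

We may assume that $\|A\|\le1$ and that $A:X\to Y$ has dense range. Following [DFJP], put
$$\|y\|_n=\inf_{x\in X}\big(2^{-n}\|x\|+2^n\|y-Ax\|\big)\qquad(y\in Y,\ n\ge1).$$
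These are norms, and they satisfy $2^{-n}\|y\|\le\|y\|_n\le2^n\|y\|$ and $\|Ax\|_n\le2^{-n}\|x\|$. Let
$$Z=\Big\{z\in Y:\ \|z\|_Z^2:=\sum_{n\ge1}\|z\|_n^2<\infty\Big\},$$
and let $j:Z\to Y$ be the inclusion.

The space $Z$ is the diagonal of the $\ell_2$-sum of the spaces $(Y,\|\cdot\|_n)$, which is a closed subspace. So $Z$ is a Banach space, and it is separable if $Y$ is. Both $j$ and $A:X\to Z$ are bounded, so $A$ factors through $Z$. For $z\in Z$, we write $\|z\|$ for its norm in $Z$ and $\|jz\|$ for its norm in $Y$.

**Lemma 3.** *We have $\mathbf{NP}_1(j)\le\mathbf{NP}_1(A)$ and $\mathcal J(j)\le\mathcal J(A)$. If $A\in\mathfrak{SM}_1^\xi$, then $j\in\mathfrak{SM}_1^\xi$.*

*Proof.* Given $\theta>0$, fix $n$ with $2^{1-n}\le\theta/4$ and put $\theta'=2^{-n-2}\theta$. Each $z\in B_Z$ has $\|z\|_n<2$, so there is $\phi(z)\in B_X$ with $\|jz-2^{n+1}A\phi(z)\|\le\theta/4$. Hence, for $z_i\in B_Z$ and $\sum|a_i|\le2$,
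$$\Big\|\sum a_i\,jz_i\Big\|\ge\theta\quad\Longrightarrow\quad\Big\|\sum a_iA\phi(z_i)\Big\|\ge\theta'.$$
Thus $\phi$ sends $L(j,\theta)$ into $L(A,\theta')$ and $J(j,\theta)$ into $J(A,\theta')$, and (T2) applies. Likewise, if $(jz_i)$ is an $\ell_1^\xi$ spreading model with constant $\theta$, then $(A\phi(z_i))$ is one with constant $\theta'$. ∎

The next lemma lets us pass from $j$ to the identity of $Z$.

**Lemma 4.** *Fix $z\in Z$.*

*(a) Let $\varepsilon>0$ and $r\ge\|z\|^2$. There is $C>0$ such that*
$$\Big\|\sum a_iw_i\Big\|\le C\Big\|\sum a_i\,jw_i\Big\|+3\varepsilon\sum|a_i|$$
*for all finite sums in which $\|w_i\|^2\le r$ and $\big\|\frac{z+w_i}2\big\|^2>r-\varepsilon^2$ for every $i$.*

*(b) There is $\eta>0$ such that $\|z+w\|^2\le\|z\|^2+2$ whenever $w\in B_Z$ and $\|jw\|<\eta$.*

*Proof.* Split the norm into two seminorms,
$$h(w)=\Big(\sum_{n\le m}\|w\|_n^2\Big)^{1/2},\qquad\tau(w)=\Big(\sum_{n>m}\|w\|_n^2\Big)^{1/2},$$
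choosing $m$ so that $\tau(z)\le\varepsilon$. Then $\|w\|^2=h(w)^2+\tau(w)^2$, and $h(w)\le C\|jw\|$ with $C=2^{m+1}$.

(a) For each $w=w_i$, the parallelogram law in $\mathbb R^2$ gives
$$r-\varepsilon^2<\Big(\frac{h(z)+h(w)}2\Big)^2+\Big(\frac{\tau(z)+\tau(w)}2\Big)^2\le r-\Big(\frac{\tau(w)-\tau(z)}2\Big)^2.$$
Hence $\tau(w_i)\le3\varepsilon$. Now apply $\|\cdot\|\le h+\tau$ to $\sum a_iw_i$.

(b) Take $\varepsilon=1/4$. For $w\in B_Z$ we have $\|z+w\|^2\le(\|z\|+C\|jw\|)^2+(5/4)^2$. Since $(5/4)^2<2$, any small enough $\eta$ works. ∎

## 4. Proof of Theorem 1

### (a) Spreading models

We need a standard property of the Schreier families, also used in [BC]. If $M_1<M_2<\cdots$ are $k$-element sets with $\min M_i\ge ki$, and $\xi\ge1$, then
$$F\in\mathcal S_\xi\quad\Longrightarrow\quad\widetilde F:=\bigcup_{i\in F}M_i\in\mathcal S_\xi.\tag{1}$$
For $\xi=1$ this holds because $|\widetilde F|=k|F|\le k\min F\le\min\widetilde F$. The successor and limit steps follow because $F\mapsto\widetilde F$ preserves unions and the relation $<$, and does not decrease minima.

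Suppose that $Z$ contains an $\ell_1^\xi$ spreading model. Let $\rho$ be the infimum of $\sup_i\|z_i\|^2$ over all $\ell_1^\xi$ spreading models $(z_i)$ in $Z$ with constant $1$. Put $\varepsilon=1/4$, and choose such a sequence with $r:=\sup_i\|z_i\|^2<\rho+\varepsilon^2$.

We claim that there is $p$ such that
$$\Big\|\frac{z_p+z_q}2\Big\|^2>r-\varepsilon^2\qquad\text{for all }q>p.$$
Otherwise there are $2\le p_1<q_1<p_2<q_2<\cdots$ for which all the midpoints $(z_{p_i}+z_{q_i})/2$ have squared norm at most $r-\varepsilon^2<\rho$. By (1) with $M_i=\{p_i,q_i\}$, these midpoints form an $\ell_1^\xi$ spreading model with constant $1$. This contradicts the definition of $\rho$.

Apply Lemma 4(a) with $z=z_p$, and (1) with $M_i=\{p+i\}$. For $F\in\mathcal S_\xi$ we get
$$\sum_{i\in F}|a_i|\le\Big\|\sum_{i\in F}a_iz_{p+i}\Big\|\le C\Big\|\sum_{i\in F}a_i\,jz_{p+i}\Big\|+\frac34\sum_{i\in F}|a_i|.$$
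So $(jz_{p+i})_i$ is an $\ell_1^\xi$ spreading model. By Lemma 3, $A\notin\mathfrak{SM}_1^\xi$. ∎

### (b) The James index

Let $\alpha=\mathcal J(A)<\infty$. Fix $\theta>0$ and put $\varepsilon=\theta/12$. For real $r\le1$, let $J_r$ consist of the members of $J(Z,\theta)$ whose entries all have squared norm at most $r$. This tree is co-closed.

We apply Lemma 2 with $T=J_r$ and $D=\{w:\|w\|^2\le r-\varepsilon^2\}$, so that $T_{\rm in}=J_{r-\varepsilon^2}$. To bound $o(T_{\rm out})$, fix a one-term sequence $z\in T_{\rm out}$ and take $C$ from Lemma 4(a). If $s\in T_{\rm out}(z)$, then $(z+w)/2\notin D$ for every entry $w$ of $s$, so that lemma applies to these entries. Let $u$ be a convex combination of an initial part of $s$, and $v$ a convex combination of the rest. Then
$$\theta\le\|u-v\|\le C\|ju-jv\|+6\varepsilon=C\|ju-jv\|+\theta/2.$$
Thus $T_{\rm out}(z)\subset J(j,\theta/(2C))$, which has order at most $\alpha$ by Lemma 3. By (T3), $o(T_{\rm out})\le\alpha+1$. Lemma 2(b) now gives
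$$o(J_r)\le(\alpha+1)\cdot o(J_{r-\varepsilon^2}).$$

We have $J_1=J(Z,\theta)$, and $o(J_r)=1$ for $r<0$. Hence $o(J(Z,\theta))\le(\alpha+1)^k$ for any integer $k>\varepsilon^{-2}$. James trees contain all one-term sequences from the unit ball, so $\alpha\ge2$. Therefore $(\alpha+1)^k\le\alpha^{2k}\le\alpha^\omega$. ∎

### (c) The Bourgain index

Let $\alpha=\mathbf{NP}_1(A)<\infty$ and $T=L(Z,\theta)$. Suppose that $\varnothing\in T^{\alpha N}$ for an integer $N\ge1$. We choose $z_1,\dots,z_N$ so that, for $0\le k\le N$,
$$(z_1,\dots,z_k)\in T^{\alpha(N-k)}\qquad\text{and}\qquad\|z_1+\dots+z_k\|^2\le2k.$$

Given $z_1,\dots,z_k$ with $k<N$, take $\eta$ from Lemma 4(b) for $z=z_1+\dots+z_k$. Let $D=\{w:\|jw\|<\eta\}$. With $H=\operatorname{aco}$ we have $T_{\rm out}\subset L(j,\eta)$, so $o(T_{\rm out})\le\alpha$ by Lemma 3. Lemma 2(a) supplies $z_{k+1}\in D$ satisfying the first condition. The choice of $\eta$ gives the second.

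At the end, $\theta N\le\|z_1+\dots+z_N\|\le\sqrt{2N}$. So $o(L(Z,\theta))\le\alpha N$ whenever $N>2/\theta^2$. Hence $\mathbf{NP}_1(Z)\le\alpha\omega$. ∎

## 5. Proof of Theorems A and B

Theorem 1(a) gives Theorem A for $\mathfrak{SM}_1^\xi$. If $A$ is also weakly compact, then $Z$ is reflexive by Theorem 1(b) and James's theorem. This gives Theorem A for $\mathfrak{WC}^\xi$.

Now let $\xi$ be any ordinal and put $\lambda=\omega^{\omega^\xi}$. Since $\lambda^\omega=\omega^{\omega^{\xi+1}}$ and $\lambda\omega=\omega^{\omega^\xi+1}$, Theorem 1 gives B(ii) and the first assertion of B(i).

It remains to prove the cofinality criterion. The ordinals below $\lambda$ are closed under multiplication. The cofinality of $\lambda$ is $\omega$ if $\xi$ is zero or a successor, and equals that of $\xi$ otherwise. Write $\ell(A,\theta)=o(L(A,\theta))$. Orders are never limit ordinals, so
$$A\in\mathfrak{NP}_1^{\omega^\xi}\quad\Longleftrightarrow\quad\ell(A,\theta)<\lambda\ \text{ for all }\theta>0.$$

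### Uncountable cofinality

If $A\in\mathfrak{NP}_1^{\omega^\xi}$, then $\mathbf{NP}_1(A)=\sup_n\ell(A,1/n)<\lambda$. Also $\omega<\lambda$. Theorem 1(c) gives $\mathbf{NP}_1(Z)<\lambda$, so the factorization property holds.

### Countable cofinality

We use three known inequalities [BCFW, C2], whose proofs are now immediate:
$$\ell(UBV,\theta)\le\ell(B,\theta/c)\qquad\text{if }\|V\|\le1,\ \|U\|\le c,\ c>0,\tag{2}$$
$$\ell(A+B,2\theta)\le\ell(A,\theta)\cdot\ell(B,\theta),\tag{3}$$
$$\ell(E,\theta\eta)\le\ell(E,\theta)\cdot\ell(E,\eta)\qquad\text{for every Banach space }E.\tag{4}$$

- For (2), apply (T2) to the map $V$.
- For (3), use Lemma 2(b) with $T=L(A+B,2\theta)$ and $D=\{x:\|Ax\|<\theta\}$. Here $T_{\rm out}\subset L(A,\theta)$ and $T_{\rm in}\subset L(B,\theta)$.
- For (4), use it with $T=L(E,\theta\eta)$ and $D=\{x:\|x\|<\theta\}$. Here $T_{\rm out}\subset L(E,\theta)$, and $x\mapsto x/\theta$ sends $T_{\rm in}$ into $L(E,\eta)$.

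Let $\mathcal C$ be the class of Banach spaces $E$ with $\mathbf{NP}_1(E)\le\lambda$. It contains $\{0\}$ and the scalar field $\mathbb K$. By (2) and (3), it is closed under finite direct sums.

**Lemma 5.** *For every $\beta<\lambda$ there is $E\in\mathcal C$ with $\ell(E,1/2)>\beta$.*

*Proof.* Suppose that $\ell(E,1/2)\le\beta$ for all $E\in\mathcal C$. We first show that $\mathcal C$ is then closed under arbitrary $c_0$-sums.

Let $E$ be a $c_0$-sum of members of $\mathcal C$. Let $T=L(E,3/4)$ and fix a one-term sequence $x\in T$. Choose a coordinate projection $P$ onto finitely many summands with $\|x-Px\|<1/2$. For $s\in T(x)$ and $w\in\operatorname{aco}(s)$, we have
$$\|x+w\|\ge3/2>\|(I-P)(x+w)\|.$$
So $\|P(x+w)\|\ge3/2$, and hence $\|Pw\|\ge1/2$. Thus $P$ sends $T(x)$ into $L(PE,1/2)$, which has order at most $\beta$ because $PE\in\mathcal C$. By (T2) and (T3), $\ell(E,3/4)\le\beta+1$. By (4), $\ell(E,(3/4)^n)\le(\beta+1)^n<\lambda$ for all $n$. So $E\in\mathcal C$.

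It follows by induction that $\mathcal C$ contains all the spaces
$$G_0=\{0\},\qquad G_\gamma=\Big(\bigoplus_{\delta<\gamma}(\mathbb K\oplus_1G_\delta)\Big)_{c_0}.$$
On the other hand, $\ell(G_\gamma,1)>\gamma$ for all $\gamma$, again by induction. This is clear for $\gamma=0$. For $\gamma>0$, let $S=L(G_\gamma,1)$, and let $e_\delta$ be the vector $(1,0)$ in the summand with index $\delta$. The tree $S(e_\delta)$ contains a copy of $L(G_\delta,1)$, so $e_\delta\in S^\delta$. Hence $\varnothing\in\bigcap_{\delta<\gamma}S^{\delta+1}=S^\gamma$.

In particular $G_\lambda\notin\mathcal C$, a contradiction. ∎

We finish by comparing growth rates for a diagonal operator, as [BC] does for successor $\xi$. Since $\lambda$ has countable cofinality, there are ordinals $\beta_n<\lambda$ increasing to $\lambda$. By Lemma 5, choose $E_n\in\mathcal C$ with
$$\ell(E_n,1/2)>\beta_n^{2n}.$$
Define $A$ on $E=(\bigoplus_nE_n)_{c_0}$ by $A(x_n)=(2^{-n}x_n)$.

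Let $P_m$ be the projection onto the first $m$ summands. If $2^{-m}\le\theta/2$, then $L(A,\theta)\subset L(AP_m,\theta/2)$. Since $AP_m$ factors through a member of $\mathcal C$, (2) gives $\ell(A,\theta)<\lambda$. So $A\in\mathfrak{NP}_1^{\omega^\xi}$.

Suppose that $A=UV$, where $V:E\to G$, $U:G\to E$ and $G\in\mathcal C$. We may assume that $\|V\|\le1$. Choose $n$ with $\|U\|\le2^{n-1}$ and $\ell(G,1/2)\le\beta_n$. If $Q_n:E\to E_n$ is the coordinate map, the identity of $E_n$ equals $(2^nQ_nU)(V|_{E_n})$. By (2) and (4),
$$\ell(E_n,1/2)\le\ell(G,2^{-2n})\le\beta_n^{2n}.$$
This contradicts the choice of $E_n$. So the factorization property fails, and Theorem B is proved. ∎

## 6. The universality corollary

We deduce Theorem C of [BC] from the same two universality theorems that are used there. As in those theorems, scalars in this section are real.

Let $\mathrm{SB}$ be the standard Borel space of closed subspaces of $C(2^{\mathbb N})$, and let $\mathcal B\subset\mathrm{SB}$ be analytic.

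- If all members of $\mathcal B$ are reflexive, they all embed isomorphically in one separable reflexive space [DF].
- If no member of $\mathcal B$ contains $\ell_1$, they are all quotients of one separable space not containing $\ell_1$ [D, Theorem 2].

**Theorem C.** *Let $\xi<\omega_1$. There is a separable reflexive space $S_1$ such that every member of $\mathscr J_\xi$ with separable range factors through a subspace of $S_1$. There is a separable space $S_2$ not containing $\ell_1$ such that every member of $\mathfrak{NP}_1^\xi$ with separable range factors through a quotient of $S_2$.*

*Proof.* By Theorem 1, the operators in the first assertion factor through separable spaces whose James index is at most the countable ordinal $\alpha=\xi^\omega$.

By the Kuratowski–Ryll-Nardzewski theorem, there are Borel maps $d_n:\mathrm{SB}\to C(2^{\mathbb N})$ such that $\{d_n(E)\}_n$ is a dense subset of $B_E$. Define trees on $\mathbb N$ by
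$$T_k(E)=\{(n_i):(d_{n_i}(E))\in J(E,1/k)\}.$$
For each node $t$ and each countable $\beta$, the set $\{E:t\in T_k(E)^\beta\}$ is Borel, by induction on $\beta$. Hence
$$\mathcal B=\{E:o(T_k(E))\le\alpha\text{ for all }k\}$$
is Borel. By (T2), it contains every $E\in\mathrm{SB}$ with $\mathcal J(E)\le\alpha$. Its members are reflexive, because an infinite branch of $J(E,\theta)$ can be perturbed to give an infinite branch of $T_k(E)$ when $1/k<\theta$. Now apply [DF].

For the second assertion, use $L$ in place of $J$, take $\alpha=\omega^{\xi+1}$, and apply [D]. ∎

The classes $\mathscr J_\omega$ and $\mathfrak{NP}_1^1$ are the super weakly compact and super Rosenthal operators [C1, BCFW], so the special cases stated in [BC] are included.
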